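\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ao}{\mathring A}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Maximal pinching conditions in the sphere]{Maximal pinching conditions for mean curvature flow in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which upper bounds for $|A|^2$ in terms of $|H|$ are preserved by mean curvature flow in $\Sp^{n+1}$, $n\ge3$. For $n\ge4$ and every $m\le n-1$, we obtain an explicit condition which is preserved, implies $m$-cylindrical and convexity estimates, and cannot be enlarged. It contains the quadratic conditions of Langford and Nguyen, which require $m\le\lceil n/2\rceil$. We also show that the optimal bound, attained by the Clifford hypersurfaces, suffices for a large range of $m\le n/2$, in part of which it is not preserved, and that it never suffices when $m>n/2$.
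\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge4$, $1\le m\le n-1$ and $\ell:=n-m$. We consider the mean curvature flow of closed hypersurfaces of the unit sphere $\Sp^{n+1}$ whose second fundamental form $A$ and mean curvature $H$ initially satisfy $|A|^2<\varphi_m(|H|)$, where
\begin{equation}\label{eq:pinching}
\varphi_m(h):=\begin{cases}
\beta_m(h)&\text{if } m\le\frac n2\text{ and } h\le h_m,\\
\alpha_m(h)&\text{if } m\le\frac n2\text{ and } h\ge h_m,\\
\min\{\alpha_m(h),\Phi(h)\}&\text{if } m>\frac n2.
\end{cases}
\end{equation}
Here
\[
\alpha_m(h):=n+\frac{n}{2m\ell}h^2+\frac{m-\ell}{2m\ell}\,h\sqrt{h^2+4m\ell}
\]
is the value of $|A|^2$ on a Clifford hypersurface $\Sp^m\times\Sp^\ell$ of mean curvature $h$. The functions $\beta_m$ and $\Phi$ solve
\begin{equation}\label{eq:ode}
\varphi''=2\kappa(\psi'),\qquad \psi:=\sqrt{\varphi-h^2/n},
\end{equation}
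where
\[
\kappa(p):=\frac3{n+2}+\frac{n+2}{n}\Big(|p|-\frac{2}{n+2}\sqrt{\frac{n-1}{n}}\,\Big)_+^2 .
\]
For $m\le n/2$, the number $h_m\ge0$ is the first point at which $\varphi=\alpha_m$ satisfies $\varphi''\le2\kappa(\psi')$, and $\beta_m$ is tangent to $\alpha_m$ there. The function $\Phi$ has $\Phi(0)=n$ and $\Phi'(0)=0$.

Huisken \cite{Hu87} treated the condition $|A|^2<\frac1{n-1}H^2+2$. Langford and Nguyen \cite{LN} (see also \cite{LNs}) proved the cylindrical estimate
\begin{equation}\label{eq:cyl}
|A|^2-\frac1{n-m+1}H^2\le\eta H^2+C_\eta\,\mathrm e^{-2\delta t}\quad\text{for all }\eta>0
\end{equation}
under the conditions $|A|^2<\frac1{n-m}H^2+2m$ for $m\le n/2$ and $|A|^2<\frac2nH^2+n$ for $m=\lceil n/2\rceil$. Nonlinear conditions were found by Lei and Xu \cite{LX} and Pu \cite{Pu} for $m=1$, and by Vogiatzi \cite{Vo} for $m=2$ (in higher codimension). Lei, Xu and Zhao \cite{LXZ} used the bound $n+\frac3{n+2}H^2$ for ancient solutions. All these works control the gradient terms by the inequality $|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$.

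We show that the condition $|A|^2<\varphi_m(|H|)$ is preserved and implies \eqref{eq:cyl} for \emph{every} $m\le n-1$ (Theorems \ref{thm:admissible} and \ref{thm:cyl}), and that no larger bound has both properties (Theorem \ref{thm:maximal}). It is strictly weaker than the condition of \cite{LN}, except when $m=n/2$, where the two agree. For $m=1$ it is strictly weaker than that of \cite{LX}. Behind this is a necessary and sufficient criterion for preservation (Theorem \ref{thm:criterion}). The criterion also improves \cite{LN} when $(n,m)=(2,1)$ or $(3,2)$.

The most one could hope for is that the Clifford bound
\begin{equation}\label{eq:clifford}
|A|^2<\alpha_m(|H|),
\end{equation}
preserved or not, implies \eqref{eq:cyl}. (For its topological consequences, see \cite{OV}.) We disprove this for every $m>n/2$ (Theorem \ref{thm:counter}). We prove it when
\begin{equation}\label{eq:range}
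m\le\frac n2\quad\text{and}\quad (m+2)\,n^2\le16\,m(m-1)(n-m),
\end{equation}
and when $m=2$ and $n\le6$. The range \eqref{eq:range} contains all pairs with $m\ge5$ and $2m\le n\le8m$, and it extends to $n\approx14.9\,m$ for large $m$. We do not settle the remaining cases. These include $m=1$, where the question is a conjecture of Liu, Xu, Ye and Zhao (see \cite{LX}). However, for all $2\le m\le n/2$ we obtain the optimal constant bound $|A|^2<2\sqrt{m(n-m)}$.

Combining the Codazzi equation with the vanishing gradient of the pinching quantity at a contact point is an idea of Andrews \cite{An}. The quotient behind \eqref{eq:decay}, and the idea of modifying the Clifford bound for small $H$, come from \cite{LX}. Section \ref{sec:cyl} uses Huisken's iteration scheme \cite{Hu84}, in the form developed by Langford \cite{La} and in \cite{LN}.

\section{Preserved curvature conditions}

Throughout, $\M^n$ is closed and connected, and $\Ao:=A-\frac Hng$. In time-dependent orthonormal frames, mean curvature flow in $\Sp^{n+1}$ satisfies \cite{Hu87}
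\begin{equation}\label{eq:evol}
(\nabla_t-\Delta)\Ao=(|A|^2-n)\Ao,\qquad(\partial_t-\Delta)H=(|A|^2+n)H.
\end{equation}

\subsection{Nonlinear curvature conditions}
Let $n\ge2$. Set $p_*:=\sqrt{(n-1)/n}$, $p_0:=\frac2{n+2}p_*$ and
\[
c(p):=\kappa(p)-\frac1n-p^2=\begin{cases}\frac2{n+2}p_*^2-p^2&\text{if }|p|\le p_0,\\[2pt] \frac2n(p_*-|p|)^2&\text{if }|p|\ge p_0.\end{cases}
\]
The function $c$ is even and $C^1$, decreases on $[0,p_*]$, and vanishes only at $\pm p_*$. The function $\kappa$ is nondecreasing in $|p|$, and $\kappa(p_*)=1$.

\begin{lemma}\label{lem:kato}
Let $Q$ be a totally symmetric $3$-tensor on $\mathbb R^n$, with slices $Q_k:=(Q_{kij})_{ij}$ and trace $v_k:=\tr Q_k$. Then $|Q|^2\ge\frac3{n+2}|v|^2$. If $B$ is a trace-free symmetric matrix with $|B|=1$ and
\begin{equation}\label{eq:constraint}
\langle B,Q_k\rangle=p\,v_k\quad\text{for all }k,
\end{equation}
then $|Q|^2\ge\kappa(p)|v|^2$. If $n\ge3$, then for every $p$ equality is attained with $v\ne0$.
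\end{lemma}
\begin{proof}
We may assume $v=e_1$. Write
\[
Q_{kij}=\tfrac1{n+2}(v_k\delta_{ij}+v_i\delta_{jk}+v_j\delta_{ik})+U_{kij}.
\]
Then $U$ is trace-free and $|Q|^2=\frac3{n+2}+|U|^2$, which is the first claim. Since $p=\frac2{n+2}B_{11}+\langle B,U_1\rangle$ and $|B_{11}|\le p_*$, we have $|U_1|\ge|p|-p_0$.

It remains to show $|U|^2\ge\frac{n+2}n|U_1|^2$ (cf.\ \cite{SSY}). With $i,j,k>1$, put $a=U_{111}^2$, $b=\sum U_{11k}^2$, $d=\sum U_{1jk}^2$ and $e=\sum U_{ijk}^2$. Then
\[
|U_1|^2=a+2b+d,\qquad |U|^2=a+3b+3d+e.
\]
As $U$ is trace-free, $a\le(n-1)d$, and $e\ge\frac3{n+1}b$ by the first claim in dimension $n-1$. Hence $a+3d\ge\frac{n+2}n(a+d)$ and $3b+e\ge\frac{n+2}{n}\,2b$, as required.

For equality when $|p|\le p_0$, take $U=0$ and $B$ diagonal with $B_{11}=\frac{n+2}2p$. This is possible when $n\ge3$. When $|p|\ge p_0$, take $B=\sgn(p)\,p_*^{-1}(e_1\otimes e_1-\frac1nI)$, and let $U$ be the $O(n-1)$-invariant trace-free tensor with $U_1=(p-\frac2{n+2}B_{11})B$.
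\end{proof}

A \emph{pinching function} is a continuous, piecewise $C^2$ function $\psi:[0,\infty)\to(0,\infty)$. We always pair it with $\varphi:=\psi^2+h^2/n$, so that
\begin{equation}\label{eq:general}
|\Ao|<\psi(|H|)\iff|A|^2<\varphi(|H|).
\end{equation}
We call $\psi$, or $\varphi$, \emph{admissible} if
\begin{itemize}
\item[(R)] $h\psi'(\varphi+n)\ge\psi(\varphi-n)$;
\item[(G)] $\psi\psi''\le c(\psi')$, or equivalently $\varphi''\le2\kappa(\psi')$;
\item[(J)] $\psi'(0)\le0$, and $\psi'$ only jumps downwards.
\end{itemize}
By differentiation, (R) says that $\tau(h,\psi(h))$ is nondecreasing, where
\[
\tau(h,y):=\frac{y^2-h^2/n-n}{hy}.
\]

\begin{theorem}\label{thm:criterion}
Let $\psi$ be a pinching function.
\begin{enumerate}
\item Suppose $n\ge2$, $\psi$ is admissible and $\theta\in(0,1)$. There is $\delta=\delta(n,\psi,\theta)>0$ such that every solution with $|\Ao|\le\theta\psi(|H|)$ at $t=0$ satisfies
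\begin{equation}\label{eq:decay}
|\Ao|\le\theta\,\mathrm e^{-\delta t}\psi(|H|)\le\mathrm e^{-\delta t}\big(\psi(0)+|H|\big).
\end{equation}
In particular, \eqref{eq:general} is preserved.
\item If $n\ge3$ and \eqref{eq:general} is preserved by every closed solution, then $\psi$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\zeta$ be smooth and positive, and let $F:=|\Ao|-\zeta(H)$. At a point where $F=0$ and $\nabla F=0$, the tensors $Q=\nabla A$ and $B=\Ao/|\Ao|$ satisfy \eqref{eq:constraint} with $p=\zeta'$. By \eqref{eq:evol}, at such a point
\begin{equation}\label{eq:F}
\begin{split}
(\partial_t-\Delta)F={}&-\frac1\zeta\Big(|\nabla A|^2-\big(\tfrac1n+\zeta'^2+\zeta\zeta''\big)|\nabla H|^2\Big)\\
&+(|A|^2-n)\zeta-(|A|^2+n)H\zeta'.
\end{split}
\end{equation}

(1) Since $c$ is locally Lipschitz and $c(\pm p_*)=0$, conditions (G) and (J) keep $\psi'$ below $p_*$. They also keep it at most $-p_*$ if it ever gets there, which would contradict $\psi>0$. So $|\psi'|<p_*$. For $h\ge1$, (R) gives $\psi^2-h^2/n\ge\tau(1,\psi(1))\,h\psi$, so $\psi/h$ is bounded away from zero. Hence
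\[
\omega:=\inf\frac{\psi^2}{\varphi+n}>0.
\]
Set $\delta:=n\omega(1-\theta^2)$ and $\vartheta(t):=\theta'\mathrm e^{-\delta t}$, with $\theta'>\theta$ close to $\theta$.

Suppose that $|\Ao|-\vartheta\psi(|H|)$ vanishes for the first time at some point. Choose the normal so that $H=h\ge0$ there, and let $\psi'$ denote the right derivative at $h$. Choose $\e>0$ with $\vartheta^2(c(\psi')+\e)\le c(\psi')$. Let $\zeta$ be the quadratic polynomial with $\zeta=\psi$, $\zeta'=\psi'$ and $\zeta\zeta''=c(\psi')+\e$ at $h$. By (G) and (J), $\zeta\ge\psi(|\cdot|)$ near $h$. So $|\Ao|-\vartheta\zeta(H)$ also has a first local zero at our point.

Apply \eqref{eq:F} to $\vartheta\zeta$. The gradient term is nonpositive, by Lemma \ref{lem:kato} and $c(\psi')\le c(\vartheta\psi')$. By (R), and since $\varphi-|A|^2=(1-\vartheta^2)\psi^2$,
\[
0\le\delta+|A|^2-n-(|A|^2+n)\frac{\varphi-n}{\varphi+n}=\delta-2n(1-\vartheta^2)\frac{\psi^2}{\varphi+n}<0.
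\]
This is a contradiction. Now let $\theta'\to\theta$.

(2) Suppose $\psi$ is not admissible. We choose $h\ge0$, a quadratic polynomial $\zeta$ touching $\psi(|\cdot|)$ from below at $h$, and $(B,Q)$ satisfying \eqref{eq:constraint} with $p=\zeta'(h)$. We do so in such a way that the right side of \eqref{eq:F} is positive for
\[
A=A_0:=\tfrac hnI+\psi(h)B,\qquad\nabla A=Q.
\]
If (R) fails, it fails at a point $h>0$ near which $\psi$ is $C^2$, and we take $Q=0$. If (G) or (J) fails, we can arrange $\zeta\zeta''>c(\zeta')$ at $h$. We then take a large multiple of the equality case in Lemma \ref{lem:kato}.

We realize these data on a closed hypersurface by a logarithmic cutoff, a standard device (cf.\ \cite{BH}). Let $a:=B-\zeta'(h)I\ne0$ be the differential of $F$ at $A_0$. After a rotation, $a_0:=\min_i|a_{ii}|>0$. Take normal coordinates $x$ about a point $o$ of a geodesic sphere of mean curvature $h$. In an orthonormal frame, the second fundamental form $A[u]$ of the normal graph of $u$ is a smooth function of $(x,u,Du,D^2u)$. It equals $\frac hnI+D^2u$ when $(x,u,Du)=0$.

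Fix a small $\e>0$. There is a quartic polynomial $u_0=O(|x|^2)$ whose graph has $A=A_0$ and $\nabla A=Q$ at $o$, and satisfies
\[
F(A[u_0])=-\e|x|^2+O(|x|^3).
\]
Indeed, the quadratic and cubic terms prescribe $A$ and $\nabla A$. Moreover, $\sum a_{ij}\partial_i\partial_j$ maps quartic forms onto quadratic forms, because its adjoint is multiplication by a nonzero polynomial.

Let $b$, $R$ and $r$ be small, chosen in this order. Let $j$ be a smooth even function vanishing near $0$, with $j''$ nondecreasing on $[0,\infty)$ and equal to $b$ on $[r,\infty)$. Put $w:=-\sum_i\sgn(a_{ii})\,j(x_i)$. For $|x|\le R$,
\[
\langle a,D^2w\rangle\le-a_0|D^2w|,\qquad|w|+|Dw|\le CR|D^2w|,\qquad|D^2w|\le\sqrt n\,b.
\]
Hence $F(A[u_0+w])\le-\frac\e2|x|^2$ there. Now set $u:=\chi\,(u_0+w)$, where $0\le\chi\le1$, $\chi=1$ for $|x|\le\sqrt n\,r$, $\chi=0$ for $|x|\ge R$, and
\[
|x||D\chi|+|x|^2|D^2\chi|\le C/\log(R/r).
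\]
For $\sqrt n\,r\le|x|\le R$ we have $|D^2w|\ge b$ and
\[
A[u]=\tfrac hnI+\chi\big(\psi(h)B+D^2w\big)+o(1)\quad\text{as }R\to0,\ r/R\to0.
\]
Therefore
\[
F(A[u])=-(1-\chi)\psi(h)+\chi\langle a,D^2w\rangle+O(b^2)+o(1)<0.
\]
The mean curvature is everywhere close to $h$, so $|\Ao|-\psi(|H|)\le F$. Thus the graph of $u$ satisfies \eqref{eq:general} except at $o$, where equality holds.

Flow this graph. By \eqref{eq:F}, $\partial_tF(o,0)>0$ if $\e$ is small. If $Q=0$, then $\psi$ is differentiable at $h$, and so $|\Ao|>\psi(|H|)$ at $o$ for small $t>0$. Otherwise $\nabla H(o)\ne0$, so there are points $x(t)=O(t)$ at which $H=h$. At these points $|\Ao|-\psi(|H|)=F>0$ for small $t>0$.

Finally, subtract from $u$ a small positive multiple of $B(x,x)$, cut off away from $o$. Since $\langle a,B\rangle=1$, the perturbed graph satisfies \eqref{eq:general} everywhere. By continuous dependence on the initial data, its flow still violates \eqref{eq:general}.
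\end{proof}

\subsection{The maximal conditions}
The Clifford hypersurface with principal curvatures $-1/\lambda$ and $\lambda>0$, of multiplicities $m$ and $\ell$, has
\[
H=\ell\lambda-m/\lambda,\qquad |A|^2=\ell\lambda^2+m/\lambda^2.
\]
When $H\ge0$, this gives $|A|^2=\alpha_m(H)$. We now allow real $m\in(0,n)$. Write $\psi_m:=\sqrt{\alpha_m-h^2/n}$, $\rho:=\sqrt{h^2+4m\ell}$ and $\xi:=h/\rho$. Direct computation gives
\begin{gather}
\psi_m=\frac{(m-\ell)h+n\rho}{2\sqrt{nm\ell}},\qquad \tau(h,\psi_m)=\frac{m-\ell}{\sqrt{nm\ell}},\label{eq:leaf}\\
\psi_m\psi_m''=\frac{n+(m-\ell)\xi}{\rho^2}=\frac{2n\psi_m^2}{(\alpha_m+n)\rho^2},\label{eq:chi}\\
\frac12\alpha_m''=\frac n{2m\ell}+\frac{m-\ell}{4m\ell}(3\xi-\xi^3).\label{eq:alpha}
\end{gather}
So the graphs of the $\psi_m$ are the level curves of $\tau$. They foliate the open quadrant, increase with $m$, and satisfy (R) with equality. As $h\to\infty$, $\frac12\alpha_m''$ tends monotonically to $1/\ell$.

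For $n\ge2$, let $\Phi=\Psi^2+h^2/n$ be the solution of \eqref{eq:ode} with $\Phi'(0)=0$ and $\Phi(0)=b_n:=\min\{n,\frac43(n-1)\}$. Note that $b_n=n$ for $n\ge4$.

\begin{theorem}\label{thm:admissible}
For $n\ge2$, the function $\Phi$ is admissible, $\Phi\ge b_n+\frac3{n+2}h^2$, and $\Phi/h^2\to1$. For $n\ge4$ and $1\le m\le n-1$, the function $\varphi_m$ is admissible, $\varphi_m\le\alpha_m$, and $\varphi_m/h^2\to\frac1{n-m}$.
\end{theorem}
\begin{proof}
\emph{The function $\Phi$.} Since $\Psi\Psi''=c(\Psi')$, the slope $\Psi'$ increases and stays below $p_*$. It tends to $p_*$, for otherwise $\Psi''$ would not be integrable. So $\frac12\Phi''$ is nondecreasing, starts at $\frac3{n+2}$ and tends to $1$. In particular, $\frac12h\Phi'\ge\Phi-b_n$.

In terms of $\varphi$, condition (R) reads $\frac12h\varphi'(\varphi+n)-\varphi(\varphi-n)-2h^2\ge0$. For $\Phi$, the left side is at least
\[
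(2n-b_n)\Phi-nb_n-2h^2\ge b_n(n-b_n)+\Big(\frac{3(2n-b_n)}{n+2}-2\Big)h^2\ge0.
\]

\emph{The case $m>n/2$.} Here $\alpha_m>n+h^2/\ell$ for $h>0$. If $m=n-1$, then $\varphi_m=\Phi$ and we are done. Otherwise, $\Psi'(0)<\psi_m'(0)$ and $\lim\Psi'>\lim\psi_m'$. Since $\tau$ is nondecreasing along $\Psi$, there is $h_m>0$ such that $\Psi<\psi_m$ on $(0,h_m)$ and $\Psi\ge\psi_m$ afterwards. It only remains to check (G) for $\psi_m$ on $[h_m,\infty)$.

Since $\frac12\alpha_m''\le\frac1\ell$, we may assume $\frac1\ell>\frac3{n+2}$. Define $\bar p\in(p_0,p_*)$ by $\kappa(\bar p)=1/\ell$, and define $\bar h$ by $\Psi'(\bar h)=\bar p$. On $[0,\bar h]$ we have $\Phi\le n+h^2/\ell$, so $h_m>\bar h$. Where $\psi_m'\ge\bar p$, condition (G) is clear. Where $0\le\psi_m'\le\bar p$, \eqref{eq:chi} shows that it suffices to prove
\begin{equation}\label{eq:need}
(\bar h^2+4m\ell)\,c(\bar p)\ge2m.
\end{equation}

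We have $\Psi^2=n+\frac{2p_*^2}{n+2}h^2$ up to $h_*:=\sqrt{n+2}/p_*$, where $\Psi=p_*h_*$ and $\Psi'=p_0$. Beyond $h_*$, the function $q:=\Psi'/p_*$ satisfies
\[
\Big(\frac q{1-q}\Big)'=\frac{2p_*}{n\Psi}\le\frac2{nh_*}.
\]
Since $\frac q{1-q}=\frac2n$ at $h_*$, we get $\frac q{1-q}\le\frac{2h}{nh_*}$. At $\bar h$, writing $\bar c:=c(\bar p)=\frac2np_*^2(1-q)^2$, this says
\[
\bar h^2\bar c\ge\tfrac12n(n+2)q^2.
\]
As $n\ge4$, we have $3q^2+n\bar c\ge3q^2+\frac32(1-q)^2\ge1$. Therefore
\[
\frac1\ell-2\bar c=\frac{1+(n-1)q^2-n\bar c}{n}\le\frac{n+2}nq^2.
\]
Using $2m\ell\le n^2/2$, we conclude that $2m-4m\ell\bar c\le\frac12n(n+2)q^2$. This proves \eqref{eq:need}.

\emph{The case $m\le n/2$.} Now $\psi_m$ is convex, $-p_*<\psi_m'(0)\le0$, and $\alpha_m''$ is nonincreasing. Where $\psi_m'=0$ we have $\rho=n$ and $\psi_m\psi_m''=4m\ell/n^3\le\frac1n$. So $\frac12\alpha_m''\le\frac2n\le\frac3{n+2}$ from that point on. Before that point, $\psi_m\psi_m''$ decreases and $c(\psi_m')$ increases. Hence $\psi_m$ satisfies (G) exactly on $[h_m,\infty)$, and $\psi_m'(h_m)\le0$. If $h_m=0$, we are done.

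Otherwise, equality holds in (G) at $h_m$. The solution $\psi$ of $\psi\psi''=c(\psi')$ tangent to $\psi_m$ there extends back to $h=0$, with $-p_*<\psi'\le0$. We must check (R) on $(0,h_m)$; this also gives $\psi\le\psi_m$.

Let $\mu(h,y)$ be the parameter of the leaf through $(h,y)$, and let $P(h,y)$ be its slope. By \eqref{eq:chi}, $y(P_h+PP_y)$ equals
\[
\chi(h,y):=\frac{2ny^2}{(y^2+h^2/n+n)\,\big(h^2+4\mu(n-\mu)\big)}.
\]
Put $D:=\psi'-P(h,\psi)$ and $Y:=\chi(h,\psi)-c(\psi')$. Then (R) means $D\ge0$, and
\[
D'=-P_yD-Y/\psi.
\]
At $h_m$ we have $D=Y=0$ and $\mu$ is stationary along $\psi$, so $Y'(h_m)<0$. Suppose $Y\ge0$ on $[h,h_m]$, where $0<h<h_m$. Then $D\ge0$ there, so $\mu(h,\psi(h))\le m\le n/2$. As $\psi(h)\ge\psi(h_m)$,
\[
\chi(h,\psi(h))>\chi(h_m,\psi(h_m))=c(\psi'(h_m))\ge c(\psi'(h)).
\]
So $Y(h)>0$. By continuity, $Y>0$ and $D\ge0$ on all of $(0,h_m)$.
\end{proof}

Next we compare $\varphi_m$ with simpler bounds.

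\begin{proposition}\label{prop:compare}
Let $n\ge4$.
\begin{enumerate}
\item If $m>n/2$, then $\varphi_m\ge n+\min\{\frac1{n-m},\frac3{n+2}\}h^2$.
\item If $m\le n/2$, then $\varphi_m\ge\frac1{n-m}h^2+2m$, strictly if $m<n/2$. Moreover, $\varphi_m=\alpha_m$ if $n(n+2)\le6m\ell$.
\item If $2\le m\le n/2$, then $\varphi_m\ge2\sqrt{m(n-m)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim was seen above. For the second, $\varphi_m''\ge2/\ell$, and for large $h$ we have $\varphi_m-h^2/\ell-2m=\frac{m(\ell-m)}{\ell\lambda^2}\to0$. Convexity gives the inequality. If $n(n+2)\le6m\ell$, then $h_m=0$ by \eqref{eq:alpha}.

For the third, put $s:=\sqrt{m\ell}$. The minimum of $\alpha_m$ is $2s$, attained at $h^2=s(n-2s)$. At this point
\[
\psi_m'^2=\frac{n-2s}{n(n+2s)},\qquad\psi_m\psi_m''=\frac2{n+2s},\qquad\frac12\alpha_m''=\frac4{n+2s}.
\]
Since $\varphi_m$ is convex, it suffices to check (G) there. This is clear if $6s\ge n+8$. Otherwise $s^2\ge2(n-2)$ forces $n>52$, and $\psi_m'^2>\frac{n-4}{2n(n+2)}>p_0^2$. Then (G) reads
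\[
n+\sqrt{n-2s}\le\sqrt{(n-1)(n+2s)}.
\]
This is an equality at $s=\sqrt{n-1}$, so it holds for larger $s$.
\end{proof}

The bound $\gamma$ of \cite{LX} is a $C^2$ function of $h$. It equals $\alpha_1$ beyond the point $h'$ where $\alpha_1''=\frac6{n+2}$, and $\gamma''<\frac6{n+2}$ on $[0,h')$. Since $h_1\le h'$ and $\varphi_1''\ge\frac6{n+2}$ on $[0,h']$, we have $\varphi_1>\gamma$ on $[0,h')$.

\subsection{A quadratic curvature condition}
Let $m\le n/2$. By Theorem \ref{thm:criterion}, the Clifford bound is not preserved when $h_m>0$, as happens for $(n,m)=(15,3)$. It may nevertheless imply a preserved condition which involves more of $A$ than $|A|$ and $H$. For an $m$-plane $E$, put $x:=\tr_EA$, $y:=\tr_{E^\perp}A$ and
\begin{align*}
q_E(A):={}&|A|^2-\frac{x^2}m-\frac{y^2}\ell-\frac n{m\ell}xy\\
={}&|\Ao|^2-\frac{H^2}n-\frac{\ell-m}{m\ell}H\tr_E\Ao .
\end{align*}
The product $xy$ also appears in the work of Lawson and Simons \cite{LS}. For $\theta\in(0,1]$, set $q_E^\theta(A):=q_E(\frac Hng+\theta^{-1}\Ao)$. Since $|\tr_E\Ao|\le\sqrt{m\ell/n}\,|\Ao|$, \eqref{eq:leaf} shows that
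\begin{equation}\label{eq:implies}
|\Ao|\le\theta\psi_m(|H|)\implies q_E^\theta(A)\le n\ \text{ for all }E.
\end{equation}

\begin{theorem}\label{thm:quadratic}
If \eqref{eq:range} holds, then the condition that $q^\theta_E(A)\le n$ for all $E$ is preserved.
\end{theorem}
\begin{proof}
Consider a maximum of $F:=q_E^\theta(A)-n$ over the Grassmann bundle at a fixed time. Extend $E$ by parallel transport along radial geodesics and in time. By \eqref{eq:evol},
\[
(\partial_t-\Delta)F=-2\sum_kq_E^\theta(\nabla_kA)+2|A|^2F-2n(\theta^{-2}-1)|\Ao|^2 .
\]
By the maximum principle, it suffices to show that the sum is nonnegative. It has the form $\theta^{-2}X-\theta^{-1}Y-Z$ with $X,Z\ge0$, and this is at least $\theta^{-1}(X-Y-Z)$. So we may take $\theta=1$.

Use a frame adapted to $E$, and let $x_k$ and $y_k$ be the traces of $\nabla_kA$ on $E$ and $E^\perp$. Apply the first claim of Lemma \ref{lem:kato} to the two pure blocks of $\nabla A$, and the Cauchy--Schwarz inequality to the mixed blocks. This gives
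\[
|\nabla A|^2\ge\sum_{e_k\in E}\Big(\frac{3x_k^2}{m+2}+\frac{3y_k^2}\ell\Big)+\sum_{e_k\in E^\perp}\Big(\frac{3x_k^2}m+\frac{3y_k^2}{\ell+2}\Big).
\]
Each $e_k\in E$ therefore contributes
\[
\frac{2(m-1)}{m(m+2)}x_k^2-\frac n{m\ell}x_ky_k+\frac2\ell y_k^2,
\]
which is nonnegative by \eqref{eq:range}. For $e_k\in E^\perp$, the roles of $m$ and $\ell$ are exchanged, and $\frac{\ell-1}{\ell+2}\ge\frac{m-1}{m+2}$.
\end{proof}

\subsection{Rigidity}
A Clifford hypersurface $\Sp^m\times\Sp^\ell$ with $H=0$ is stationary, with $|A|^2=n$. If $H>0$, its second factor collapses and $|A|^2/H^2\to1/\ell$. In both cases \eqref{eq:cyl} fails. Hence a bound $\varphi$ which implies \eqref{eq:cyl} must satisfy $\varphi\le\alpha_m$. For the same reason, the constant $2\sqrt{m(n-m)}$ cannot be increased.

\begin{theorem}\label{thm:maximal}
Let $n\ge4$ and $1\le m\le n-1$, and let $\tilde\varphi\ge\varphi_m$ be continuous and piecewise $C^2$. Suppose that $|A|^2<\tilde\varphi(|H|)$ is preserved and implies \eqref{eq:cyl}, with constants which may depend on the solution. Then $\tilde\varphi=\varphi_m$.
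\end{theorem}
\begin{proof}
We have $\tilde\varphi\le\alpha_m$, and $\tilde\varphi$ is admissible by Theorem \ref{thm:criterion}. So we need only consider the initial interval on which $\varphi_m$ is given by $\beta_m$ or $\Phi$. Let $\tilde\psi$ and $\psi$ correspond to $\tilde\varphi$ and $\varphi_m$, and put $e:=\tilde\psi-\psi\ge0$. On that interval $e'$ only jumps downwards, and locally
\[
e''\le\frac{c(\tilde\psi')-c(\psi')}{\psi}\le C|e'|.
\]
If $m>n/2$, then $e(0)=0$ and $e'(0)\le0$, so $e'\le0$ by Gr\"onwall's lemma. If $m\le n/2$, then $e=0$ on $[h_m,\infty)$, and the same argument run backwards gives $e'\ge0$. In both cases $e=0$.
\end{proof}

When $m>n/2$, we have $\alpha_m(h)\ge n+\frac{m-\ell}{\sqrt{m\ell}}h$. So the next theorem shows that \eqref{eq:clifford} does not imply \eqref{eq:cyl} for any such $m$.

\begin{theorem}\label{thm:counter}
Let $n\ge2$, $1\le k\le n-1$ and $\e>0$. There is a closed embedded hypersurface with $|A|^2<n+\e|H|$ whose flow exists for all time and converges in $C^2$ to the minimal Clifford hypersurface $\Sigma=\Sp^k\times\Sp^{n-k}$.
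\end{theorem}
\begin{proof}
The principal curvatures of $\Sigma$ are $\lambda=\sqrt{k/(n-k)}$ on the second factor and $\mu=-1/\lambda$ on the first. Let $\Delta_1$ and $\Delta_2$ be the Laplacians of the factors, and put $L_i:=-(\Delta_i+n)$. The linearizations of $H$ and $|A|^2$ on normal graphs over $\Sigma$ are
\[
\dot H=L_1+L_2,\qquad\dot S=2\mu L_1+2\lambda L_2.
\]
We use only functions which are even under the antipodal map of each factor. On even functions of mean zero on the $i$th factor, $-\Delta_i>2n$.

Take nonconstant even eigenfunctions $Y_i$ on the two factors, with $L_iY_i=a_iY_i$. The eigenvalues grow quadratically, so the ratios $a_1/a_2$ are dense in $(0,\infty)$. We may therefore assume that
\[
b:=\frac{2(\mu a_1+\lambda a_2)}{a_1+a_2}\quad\text{satisfies}\quad|b|\le\frac\e2.
\]
The operator
\[
W:=\dot S-b\dot H=\frac{2(\lambda-\mu)}{a_1+a_2}\,(a_1L_2-a_2L_1)
\]
annihilates $u_0:=Y_1Y_2$. It is definite, hence invertible, on the even functions of mean zero of either single factor.

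Choose smooth even functions $g_i\le\frac12$ of mean zero on the factors, with $g_i=-1$ on the null set $\{Y_i=0\}$. Solve $Wv=g_1+g_2$ with $v$ even and of mean zero. For $u:=u_0+\epsilon v$,
\[
\dot Su-\e|\dot Hu|\le-\tfrac\e2\big|(a_1+a_2)u_0+\epsilon\dot Hv\big|+\epsilon(g_1+g_2).
\]
Since $g_1+g_2<0$ on $\{u_0=0\}$, the right side is negative everywhere for small $\epsilon>0$. Fix such an $\epsilon$.

On even normal graphs, the flow is a quasilinear parabolic equation with linearization $\Delta+2n$. This operator is positive on constants and negative definite on even functions of mean zero. By the stable manifold theorem \cite[Section 9.1]{Lu}, the initial data whose solutions decay to zero in $C^{2,\alpha}$ include a graph over the small functions of mean zero, tangent to that space at $0$. So there are constants $d(s)=o(s)$ such that the flow of the graph of $su+d(s)$ converges to $\Sigma$. On this initial graph,
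\[
|A|^2-n-\e|H|=s\big(\dot Su-\e|\dot Hu|\big)+o(s)<0
\]
for small $s>0$.
\end{proof}

\subsection{A class of hypersurfaces}
Let $n\ge2$ and $1\le m\le n-1$. Suppose that either
\begin{itemize}
\item[(a)] $\psi$ is admissible and $\limsup_{h\to\infty}\varphi/h^2\le\frac1{n-m}$, or
\item[(b)] $\psi=\psi_m$ and \eqref{eq:range} holds.
\end{itemize}
For $\theta\in(0,1)$ and $V,\Theta<\infty$, let $\mathcal C^n_m(\psi,\theta,V,\Theta)$ consist of the closed immersed hypersurfaces with $|\Ao|\le\theta\psi(|H|)$, area at most $V$, and $H^2\le\Theta$. By compactness, a closed hypersurface satisfying \eqref{eq:general} belongs to one of these classes.

\section{Cylindrical estimates}\label{sec:cyl}

\begin{theorem}[Cylindrical estimates]\label{thm:cyl}
Let $X:\M^n\times[0,T)\to\Sp^{n+1}$ be a mean curvature flow starting in $\mathcal C^n_m(\psi,\theta,V,\Theta)$. There is $\delta=\delta(n,\psi,\theta)>0$ and, for each $\eta>0$, a constant $C_\eta=C_\eta(n,m,\psi,\theta,V,\Theta,\eta)$ such that
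\[
|A|^2-\frac1{n-m+1}H^2\le\eta H^2+C_\eta\,\mathrm e^{-2\delta t}\quad\text{on }\M\times[0,T).
\]
\end{theorem}

We first record some consequences. Theorem \ref{thm:admissible} and Proposition \ref{prop:compare} give the following.

\begin{corollary}
The estimate \eqref{eq:cyl} holds under each of these initial conditions:
\begin{enumerate}
\item $|A|^2<\varphi_m(|H|)$, where $n\ge4$ and $1\le m\le n-1$;
\item $|A|^2<\alpha_m(|H|)$, where \eqref{eq:range} holds, or $m=2$ and $4\le n\le6$;
\item $|A|^2<2\sqrt{m(n-m)}$, where $2\le m\le n/2$;
\item $|A|^2<\Phi(|H|)$, where $n\in\{2,3\}$ and $m=n-1$.
\end{enumerate}
\end{corollary}

In the last case, $\Phi$ is at least the bound $\frac3{n+2}h^2+\frac43(n-1)$ of \cite{LN}, and its leading coefficient is $1$ instead of $\frac3{n+2}$.

Huisken \cite{Hu87} proved convergence to a round point or an equator when $|A|^2<\frac1{n-1}H^2+2$ and $n\ge3$, or $|A|^2<\frac34H^2+\frac43$ and $n=2$. Under Theorem \ref{thm:cyl}, his condition holds after a definite time, by \eqref{eq:decay2} below. So immortal solutions converge to an equator. If $m=1$ and the flow becomes singular, rescale at points where $|A|$ attains its running maximum. The limit is complete, umbilic and not flat, hence a round sphere. So Huisken's condition is reached in this case too, and the flow ends in a round point.

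We turn to the proof. Let $\mathcal Z_k$ be the set of matrices $\frac1{n-k}\pi$, where $\pi$ is an orthogonal projection of rank $n-k$. These are the values of $A/H$ on $\mathbb R^k\times\Sp^{n-k}$. The following proposition separates the iteration from the choice of pinching condition.

\begin{proposition}\label{prop:iteration}
Let $\Gamma$ be a compact $O(n)$-invariant set of symmetric matrices of trace one which misses $\mathcal Z_m,\dots,\mathcal Z_{n-1}$. Let $G$ be a smooth $O(n)$-invariant function of symmetric matrices, with $D^2G>0$, which is negative on $\mathcal Z_0,\dots,\mathcal Z_{m-1}$. Consider a flow with area at most $V$ and $H^2\le\Theta$ at $t=0$, along which $A/H\in\Gamma$ wherever $|H|\ge L$. Then
\[
G(A/H)\le C|H|^{-\sigma}\quad\text{wherever }|H|\ge C,
\]
where $C$ and $\sigma>0$ depend only on $n,\Gamma,G,L,V$ and $\Theta$.
\end{proposition}
\begin{proof}
Below, $C$ and $\gamma$ are positive constants depending only on these data. We may increase $L\ge1$. We work on $\{|H|\ge L\}$, oriented so that $H>0$, and put $Z:=A/H$ and $f:=G(Z)$. By \eqref{eq:evol},
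\[
(\nabla_t-\Delta)Z=2\nabla_{\nabla\log H}Z-2n\big(Z-\tfrac1ng\big).
\]
Where $f\ge0$, convexity gives $DG(Z)(Z-\frac1ng)\ge G(Z)-G(\frac1ng)>0$. A tensor $v\otimes Z$ with $v\ne0$ is totally symmetric only if $Z$ has rank one, and $\Gamma$ misses $\mathcal Z_{n-1}$. So, by compactness,
\[
H|\nabla Z|=|\nabla A-\nabla H\otimes Z|\ge\gamma|\nabla A|.
\]
For $\sigma\in(0,1]$, it follows that $u:=fH^\sigma$ satisfies
\begin{equation}\label{eq:u}
(\partial_t-\Delta)u\le C|\nabla u|\frac{|\nabla A|}H-\gamma u\frac{|\nabla A|^2}{H^2}+C\sigma H^2u\quad\text{where }u>0.
\end{equation}
Here we used that $f$ is bounded, and discarded the term $-\sigma(1-\sigma)u|\nabla H|^2/H^2$.

Next we prove a Poincar\'e inequality, as in \cite{LN}. Simons' identity expresses
\[
\mathrm C:=A\otimes A^2-A^2\otimes A+g\otimes A-A\otimes g
\]
as a linear combination of the components of $\nabla^2A$. Among matrices of trace one, $Z\otimes Z^2-Z^2\otimes Z$ vanishes only on the sets $\mathcal Z_k$. None of these meets $\Gamma\cap\{G\ge0\}$. So, for large $L$, we have $|\mathrm C|\ge\gamma H^3$ where $f\ge0$. Let $v\ge0$ be Lipschitz and supported in $\{f\ge0,\ H>L\}$. Integration by parts gives
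\[
\gamma\int H^2v^2\le\int\frac{v^2}{H^4}|\mathrm C|^2\le C\int\Big(v|\nabla v|\frac{|\nabla A|}H+v^2\frac{|\nabla A|^2}{H^2}\Big).
\]
Hence, for $p\ge1$,
\begin{equation}\label{eq:poincare}
\sqrt p\int H^2v^2\le C\int\Big(|\nabla v|^2+p\,v^2\frac{|\nabla A|^2}{H^2}\Big).
\end{equation}

Since $u\le CH$, we can fix $k_0\ge1$, independent of $\sigma$, such that $u>k_0$ forces $H>L+1+\sqrt\Theta$. For $k\ge k_0$, let $U_k:=\{u>k\}$ and $v_k:=(u-k)_+^{p/2}$, extended by zero. Then $v_k=0$ at $t=0$. On $U_k$ we have $u(u-k)^{p-1}\le2v_k^2+k^p$. For $p$ at least some constant $p_1$, \eqref{eq:u} and Young's inequality therefore give
\begin{align*}
\frac d{dt}\int v_k^2\le{}&-\int\Big(2|\nabla v_k|^2+\frac{\gamma p}2v_k^2\frac{|\nabla A|^2}{H^2}+H^2v_k^2\Big)\\
&+C\sigma p\int_{U_k}H^2(v_k^2+k^p).
\end{align*}
By \eqref{eq:poincare}, there is $\sigma_1\in(0,1)$ such that, whenever $p\ge p_1$ and $\sigma\le\sigma_1p^{-1/2}$,
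\begin{equation}\label{eq:energy}
\sup_t\int v_k^2+\iint\big(|\nabla v_k|^2+H^2v_k^2\big)\le Cp\,k^p\iint_{U_k}H^2.
\end{equation}
The area decreases at the rate $\int H^2$, so $\iint H^2\le V$. Since $H\ge1$ on $U_{k_0}$, the spacetime measure satisfies $|U_{k_0}|\le V$. Taking $k=k_0$ in \eqref{eq:energy}, we also find
\begin{equation}\label{eq:Lp}
\iint_{U_{k_0}}u^p\le C(p).
\end{equation}

Now put $r:=n+2$. Fix $p\ge p_1$ so large that $\sigma:=2/p$ satisfies $2\sigma\le\sigma_1(pr)^{-1/2}$. On $U_k$ we have $k^pH^2\le(fH^{2\sigma})^p$ and $fH^{2\sigma}>k_0$. Apply \eqref{eq:Lp} with $(2\sigma,pr)$ in place of $(\sigma,p)$. By H\"older's inequality, the right side of \eqref{eq:energy} is at most $C|U_k|^{1-1/r}$.

The Michael--Simon inequality \cite{MS} in $\mathbb R^{n+2}$, together with H\"older's inequality and $H\ge1$, gives
\[
\iint v_k^{2(n+2)/n}\le C\Big(\sup_t\int v_k^2\Big)^{2/n}\iint\big(|\nabla v_k|^2+H^2v_k^2\big).
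\]
Consequently, for $k'>k\ge k_0$,
\[
(k'-k)^p|U_{k'}|\le\iint v_k^2\le C|U_k|^{\frac2{n+2}+1-\frac1r}=C|U_k|^{1+\frac1{n+2}}.
\]
The exponent exceeds one, so Stampacchia's lemma (see \cite{Hu84}) gives $|U_k|=0$ for some $k\le C$. Thus $u\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
In both cases (a) and (b),
\begin{equation}\label{eq:decay2}
|\Ao|\le C\mathrm e^{-\delta t}(1+|H|).
\end{equation}
In case (a), this is \eqref{eq:decay}. In case (b), apply \eqref{eq:decay} to $\psi_{n/2}\ge\psi_m$, which is admissible because $\alpha_{n/2}=n+\frac2nh^2$ and $n\ge4$.

Next we find $\Gamma$. On $\mathcal Z_k$ with $k\ge m$, we have $|\mathring Z|^2=\frac1{n-k}-\frac1n\ge\frac m{n\ell}$. In case (a), let $\Gamma$ consist of the matrices of trace one with $|\mathring Z|^2\le\theta\frac m{n\ell}$. Since $\theta^2<\theta$, \eqref{eq:decay} gives $A/H\in\Gamma$ for large $|H|$.

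In case (b), \eqref{eq:implies} and Theorem \ref{thm:quadratic} give $q_E^\theta(A/H)\le n/H^2$ for all $E$. If $Z\in\mathcal Z_k$ with $k\ge m$, and $E\subset\ker Z$, then
\[
q_E^\theta(Z)\ge\theta^{-2}\frac m{n\ell}-\frac1n+\frac{\ell-m}{n\ell}=(\theta^{-2}-1)\frac m{n\ell}=:2\e>0.
\]
So let $\Gamma$ consist of the matrices of trace one with $q_E^\theta\le\e$ for all $E$. This set is compact, and it contains $A/H$ when $H^2\ge n/\e$.

Apply Proposition \ref{prop:iteration} with $G(Z)=|Z|^2-\frac1{n-m+1}-\frac\eta2$, and use \eqref{eq:decay2} where $|H|$ is bounded. This gives
\[
|A|^2-\tfrac1{n-m+1}H^2\le\eta H^2+C_\eta .
\]
The left side is also at most $|\Ao|^2$. By \eqref{eq:decay2}, there is a time $t_\eta$ after which $|\Ao|^2\le\eta H^2+C\mathrm e^{-2\delta t}$. Multiplying $C_\eta$ by $\mathrm e^{2\delta t_\eta}$, and increasing it if necessary, completes the proof.
\end{proof}

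\section{A convexity estimate}

In \cite{LN}, the convexity estimate is deduced from a gradient estimate which requires $\frac1{n-m+1}<\frac3{n+2}$. Proposition \ref{prop:iteration} gives it for every $m$.

\begin{theorem}
Let $X$ be as in Theorem \ref{thm:cyl}. For every $\eta>0$ there is $h_\eta=h_\eta(n,m,\psi,\theta,V,\Theta,\eta)$ such that, for either choice of normal, the principal curvatures satisfy
\[
H\ge h_\eta\implies-\eta H\le\lambda_i\le\Big(\frac1{n-m+1}+\eta\Big)H\quad\text{for all }i.
\]
\end{theorem}
\begin{proof}
Take $\Gamma$ as in the previous proof, and set
\begin{align*}
G_-(Z)&:=\e|Z|^2+\e\log\tr\mathrm e^{-Z/\e}-\tfrac\eta2,\\
G_+(Z)&:=\e|Z|^2+\e\log\tr\mathrm e^{Z/\e}-\tfrac1{n-m+1}-\tfrac\eta2.
\end{align*}
These functions are smooth and uniformly convex. The quantity $\e\log\tr\mathrm e^{\pm Z/\e}$ exceeds the largest eigenvalue of $\pm Z$ by an amount in $[0,\e\log n]$. So $G_\pm<0$ on $\mathcal Z_0,\dots,\mathcal Z_{m-1}$ when $\e(1+\log n)<\eta/2$. By Proposition \ref{prop:iteration}, $G_\pm(A/H)\le\eta/2$ for large $H$, and the claim follows.
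\end{proof}

\end{document}
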